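\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{SBV REGULARITY FOR HAMILTON--JACOBI EQUATIONS WITH SUPERCRITICAL NONLOCAL DIFFUSION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Hamilton--Jacobi equations with a uniformly convex Hamiltonian and a nonlocal diffusion of order $\alpha\in(0,1)$, in any dimension. We prove that, at almost every time, the gradient of a Lipschitz solution is a special function of bounded variation. The same holds for all bounded entropy solutions of the supercritical fractal Burgers equation. We also show that the absolutely continuous part of the Hessian fails to be in $L^{1/\alpha}$ wherever shocks are present.
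\end{abstract}

\section{Introduction}

We are concerned with the singularities of solutions to
\begin{equation}\label{HJ}\tag{HJ}
u_t+H(t,x,Du)=\I u\qquad\hbox{in }(0,T)\times\R^N,
\end{equation}
where $H$ is of class $C^2$ in $(x,p)$ and uniformly convex in $p$, and
\[
\I f(x)=\int_{\R^N}\big(f(x+z)-f(x)\big)K(z)\,dz
\]
for a measurable kernel $K\ge0$ of order $\alpha\in(0,1)$. The model operator is $\I=-(-\Delta)^{\alpha/2}$. For this operator, $N=1$ and $H=p^2/2$, the function $v=u_x$ solves the fractal Burgers equation
\begin{equation}\label{FB}\tag{FB}
v_t+(v^2/2)_x+(-\Delta)^{\alpha/2}v=0 .
\end{equation}

The range $\alpha<1$ is called supercritical. For the model operator and $H=H(p)$, global Lipschitz solutions exist for every order \cite{DI}, and they are classical when $\alpha\ge1$, see \cite{DI}, \cite{KNS}, \cite{Si}. When $\alpha<1$, smooth solutions of \eqref{FB} can break down and develop shocks \cite{ADV}, \cite{KNS}, \cite{DDL}. The first singularity is described in \cite{CMP} for a class of data, and regularity is recovered for large times if $\alpha$ is close to $1$ \cite{CCS}. At intermediate times the entropy solution of \cite{Al} satisfies Oleinik's inequality \cite{AA}. Hence $v_x$ is a measure, the sum of an absolutely continuous part, a jump part and, possibly, a Cantor part.

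In the absence of diffusion, the Cantor part vanishes at all but countably many times. This property, known as SBV regularity, was discovered by Ambrosio and De Lellis \cite{AD}. It was extended to Hamilton--Jacobi equations in any dimension in \cite{BDR}, \cite{BT}, and to hyperbolic systems in \cite{BC}, \cite{ACM}. The closest nonlocal result we know of is that of Gilmore and Nguyen \cite{GN} on the Burgers--Poisson equation, where the nonlocal source is Lipschitz continuous in space.

Whether SBV regularity survives a supercritical diffusion has remained, to our knowledge, an open question, even for \eqref{FB}. The proofs just quoted depend on a precise control of characteristics or of wave balances. Here $\I u$ is only H\"older continuous, so the force acting on characteristics is unbounded. Moreover the diffusion moves mass out of the singular part of $D^2u$ at an infinite rate. One could thus imagine a persistent fractal set, of dimension $N-\alpha$, on which compression and diffusion balance at every scale.

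Our argument has three parts. An energy estimate first shows that such a balance is impossible: on the singular part of $D^2u$, compression dominates at most small scales. We then regard $\I u$ as a given running cost, and use the optimal curves of the resulting local equation to show that a true shock is created at any suitably chosen scale. Finally a count of these scales shows that a Cantor part would give a fixed amount of mass to arbitrarily small shocks, which is absurd.

That Cantor parts turn into jumps is the leading idea of \cite{AD}. Freezing a coupling term, in order to obtain regularity from optimal curves, is done for weakly coupled systems in \cite{SZ}. Our energy estimate exploits the cross term familiar from nonlocal De Giorgi theory \cite{CCV}, and in dimension $N\ge2$ we need Alberti's rank one theorem \cite{Alb}.

The main result, Theorem \ref{main}, is that \emph{every bounded Lipschitz solution of \eqref{HJ} satisfies $Du(t,\cdot)\in SBV_{\rm loc}$ for almost every $t$}. It holds for all $N\ge1$ and $\alpha\in(0,1)$, and the kernel need not be symmetric or continuous. We deduce SBV regularity for stationary solutions, and for the entropy solution of \eqref{FB} with any bounded datum. We also prove, in Corollary \ref{nonint}, that shocks are always accompanied by a blow--up of the absolutely continuous part of $D^2u$. We do not know whether the exceptional set of times is countable, as it is for local equations.

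Section \ref{prel} fixes the notation and the assumptions. In Section \ref{red} we introduce the local equation and prove the energy estimate. Section \ref{appl} contains the creation of shocks and the main theorem. The appendix collects what we need about optimal curves for first order equations.

\section{Preliminaries}\label{prel}

\subsection{Notation and basic facts}

We write $B_r(x)$ for open balls, $B_r=B_r(0)$, and $|E|$ for the Lebesgue measure. The symbols $D$, $D^2$ and $D^+$ (the superdifferential) always refer to the space variable. We fix a smooth radial mollifier $\eta\ge0$ supported in $B_1$ and set $f_h=f*h^{-N}\eta(\cdot/h)$ for $h>0$. The norm $\|A\|$ of a positive semidefinite matrix is its largest eigenvalue.

Let $f$ be a Lipschitz function on $\R^N$ with $D^2f\le C_0\,{\rm Id}$ in the sense of distributions, $C_0\ge0$. Then
\begin{equation}\label{defM}
M=C_0\,{\rm Id}\,dx-D^2f,\qquad \mu=\tr M
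\end{equation}
are a positive semidefinite matrix measure and a positive measure. We split $\mu$ into absolutely continuous and singular part, and the latter into jump and Cantor part:
\[
\mu=\rho\,dx+\mu^S,\qquad \mu^S=\mu^J+\mu^C .
\]
Since $M$ is semidefinite, $Df\in SBV_{\rm loc}$ if and only if $\mu^C=0$.

The following estimates hold on concentric balls, with $C=C(N)$:
\begin{align}
\|Df\|_{L^\infty(B_r)}&\le C\big(r^{-1}\|f\|_{L^\infty(B_{2r})}+C_0r\big),\label{b1}\\
\mu(B_r)+|D^2f|(B_r)&\le C\big(r^{N-1}\|Df\|_{L^\infty(B_{2r})}+C_0r^N\big),\label{b2}\\
\osc_{B_r}Df&\le C\big(r^{1-N}\mu(B_{2r})+C_0r\big).\label{b3}
\end{align}
The first is the interior gradient bound for convex functions \cite[Chapter 6]{EG}, and the second follows by testing with a cut--off function. For the third, one combines the $L^1$ form of the gradient bound with two applications of the Poincar\'e inequality.

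In the next statement, (i) and (iv) follow from \cite[Proposition 3.92, Theorem 3.108]{AFP}. Item (ii) combines the Besicovitch differentiation theorem with \cite{Alb}, and (iii) is Alexandrov's theorem \cite[Chapter 6]{EG}.

\begin{theorem}\label{bv} With the above notation, and all limits taken as $r\to0$:
\begin{itemize}
\item[(i)] $\mu^S$ is the restriction of $\mu$ to the set where $r^{-N}\mu(B_r(x))\to\infty$, and $\mu^C$ is the restriction of $\mu^S$ to the set where $r^{1-N}\mu(B_r(x))\to0$. The differentiability points of $f$ are $\mu^J$--negligible.
\item[(ii)] For $\mu^S$--a.e.\ $x$ there is a unit vector $\nu$ such that
\[
\frac1{\mu(B_r(x))}\int_{B_r(x)}\rho\to0,\qquad \frac{M(B_r(x))}{\mu(B_r(x))}\to\nu\otimes\nu .
\]
\item[(iii)] At a.e.\ $x$, $f$ has a second order Taylor expansion, whose Hessian has trace $NC_0-\rho(x)$.
\item[(iv)] Let $|\nu|=1$ and let $E$ be open. Then $\mu^J(E)$ is at least the integral over $y\in\nu^\perp$ of the total size of the jumps of $\tau\mapsto\frac d{d\tau}f(y+\tau\nu)$ in $\{\tau: y+\tau\nu\in E\}$.
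\end{itemize}
\end{theorem}

\subsection{The equation}

On the Hamiltonian $H:[0,T]\times\R^N\times\R^N\to\R$ we assume, for every $R>0$:
\begin{itemize}
\item[(H1)] $H$ and its first and second derivatives in $(x,p)$ are continuous and bounded on $[0,T]\times\R^N\times B_R$;
\item[(H2)] $H_{pp}\ge\theta_R\,{\rm Id}$ on the same set, for some $\theta_R>0$.
\end{itemize}
The kernel is measurable and satisfies, for some $\alpha\in(0,1)$ and $\kappa>0$:
\begin{itemize}
\item[(K1)] $0\le K(z)\le\kappa^{-1}|z|^{-N-\alpha}$;
\item[(K2)] for $0<r\le1$, the set $\Sigma_r=\{z\in B_r:K(z)\ge\kappa r^{-N-\alpha}\}$ has measure at least $\kappa r^N$.
\end{itemize}
This covers the fractional Laplacian, one--sided fractional derivatives and, more generally, kernels satisfying (K1) which are comparable to $|z|^{-N-\alpha}$ on an open cone.

By a solution of \eqref{HJ} we mean a bounded Lipschitz function $u$ on $[0,T]\times\R^N$ solving the equation in the viscosity sense. We fix $\Lambda$ with $|Du|\le\Lambda$.

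Only momenta with $|p|\le\Lambda$ matter. We can therefore multiply $H$ by a cut--off function of $p$ equal to $1$ on $B_{\Lambda+2}$. We then add a large multiple of a smooth convex function of $p$ which vanishes on $B_{\Lambda+1}$, has bounded Hessian, and is uniformly convex outside $B_{\Lambda+2}$. After this change we have, for some $\theta>0$:
\begin{itemize}
\item[(H$'$2)] $\theta\,{\rm Id}\le H_{pp}\le\theta^{-1}{\rm Id}$, and $H_x$, $H_{xx}$, $H_{xp}$ are bounded.
\end{itemize}
We assume this from now on, and denote by $L(t,x,v)$ the Legendre transform of $H$ in $p$. Taylor's formula gives
\begin{equation}\label{taylor}
H(t,x+y,p+q)\ge H+H_x\cdot y+H_p\cdot q+\frac\theta4|q|^2-C|y|^2,
\end{equation}
where $H$, $H_x$, $H_p$ on the right are evaluated at $(t,x,p)$.

\section{Local reduction}\label{red}

Let $u$ be a solution of \eqref{HJ}. Since $\alpha<1$, the integral $F=\I u$ converges absolutely and is continuous in $(t,x)$. In the definition of viscosity solution, the contribution of the test function to the integral over $B_r$ vanishes as $r\to0$. Hence $u$ is a viscosity solution of the local equation
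\begin{equation}\label{loc}
u_t+H(t,x,Du)=F(t,x).
\end{equation}
By Proposition \ref{control}, every Lipschitz curve $\gamma$ satisfies
\begin{equation}\label{dom}
u(b,\gamma(b))-u(a,\gamma(a))\le\int_a^b\big(L(t,\gamma,\dot\gamma)+F(t,\gamma)\big)\,dt .
\end{equation}
Set $V=\sup\{|H_p(t,x,p)|:|p|\le\Lambda\}$. We call $\gamma$ \emph{optimal} on $[a,b]$ if $|\dot\gamma|\le V$ and equality holds in \eqref{dom}. Equality then holds on every subinterval. By the same proposition, optimal curves exist for any $a<b$ and any prescribed $\gamma(b)$.

We begin with an estimate of a known type, compare \cite[Proposition 3.1]{AA}. We include a proof suited to our assumptions.

\begin{proposition}\label{semi}
There is $C$ such that $D^2u(t,\cdot)\le Ct^{-1}{\rm Id}$ for $0<t\le T$.
\end{proposition}

\begin{proof}
Fix $e\in\R^N\setminus\{0\}$, and set $\bar u(t,x)=\frac12\int_{-1}^1u(t,x+\tau e)\,d\tau$ and $w=\bar u-u$. Almost everywhere
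\[
w=\frac12\int_{-1}^1{\rm sign}(\tau)(1-|\tau|)\big(Du(t,x+\tau e)-D\bar u(t,x)\big)\cdot e\,d\tau,
\]
so that $w^2\le\frac{|e|^2}2\int_{-1}^1|Du(t,x+\tau e)-D\bar u|^2d\tau$. Averaging \eqref{loc} and using \eqref{taylor}, we get
\[
\bar u_t+H(t,x,D\bar u)\le F+G\quad\hbox{a.e.},\qquad G:=\I w+C|e|^2-\frac{\theta w^2}{4|e|^2}.
\]
The function $G$ is continuous. By Proposition \ref{control}(i) applied to $\bar u$, every optimal curve of $u$ satisfies
\begin{equation}\label{wg}
w(b,\gamma(b))-w(a,\gamma(a))\le\int_a^bG(t,\gamma)\,dt .
\end{equation}

Let $\psi=(1+|x|^2)^{\alpha/4}$, so that $D\psi$ and $\I\psi$ are bounded. Choose $C_1>0$ with $\theta C_1^2/4>C_1+CT^2$, and suppose that $w>C_1|e|^2/t$ somewhere. For small $\eps>0$, the function $w-C_1|e|^2/t-\eps\psi$ attains a positive maximum at some $(b,x)$ with $b>0$. There $\I w\le C\eps$. We apply \eqref{wg} to an optimal curve ending at $(b,x)$, divide by $b-a$ and let $a\uparrow b$. This gives
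\[
-\frac{C_1|e|^2}{b^2}\le C'\eps+C|e|^2-\frac{\theta C_1^2|e|^2}{4b^2},
\]
which is false for small $\eps$. Thus $w\le C_1|e|^2/t$, and we conclude by letting $e\to0$ along each direction.
\end{proof}

All our results concern positive times, so we may shift the initial time. From now on we use only the following properties, which do not require $u$ to be bounded:
\begin{itemize}
\item[(R1)] $u$ is locally Lipschitz on $[0,T]\times\R^N$, $|Du|\le\Lambda$, and $D^2u(t,\cdot)\le C_0\,{\rm Id}$ for every $t$;
\item[(R2)] $u$ solves \eqref{loc} a.e., where $F$ is continuous and, at each time,
\[
F(x)-F(y)=\int\big(u(x+z)-u(x)-u(y+z)+u(y)\big)K(z)\,dz .
\]
\end{itemize}
By Proposition \ref{control}, they still imply \eqref{dom} and the existence of optimal curves. The last integrand is bounded by $2\Lambda\min(|z|,|x-y|)K(z)$, whence
\begin{equation}\label{holder}
|F(t,x)-F(t,y)|\le C|x-y|^{1-\alpha}.
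\end{equation}
Unless otherwise stated, constants $C$ depend only on $N,H,K,T,\Lambda,C_0$, and on the radius $R_0$ when one is fixed.

We denote by $M_t$, $\mu_t$, $\rho_t$ the objects associated with $u(t,\cdot)$ as in \eqref{defM}, and set
\[
\Theta(t,x,r)=r^{-N}\mu_t(B_r(x)).
\]
The map $t\mapsto M_t$ is weakly continuous, so $M_t(B_r(x))$ is a Borel function of $(t,x)$. In view of Theorem \ref{bv}(i), we can then define Radon measures on $[0,T]\times\R^N$ by
\[
\sigma^S=\mu^S_t\,dt,\qquad \sigma^J=\mu^J_t\,dt,\qquad \sigma^C=\mu^C_t\,dt .
\]

\subsection{Growth of the density}

The diffusion spreads singular mass over the neighboring points. We show that this forces $\rho_t$ to be at least of order $r^{-\alpha}$ on a good part of the ball of radius $r$ around a typical singular point.

\begin{proposition}\label{energy}
Fix $R_0>0$. For $\lambda\ge1$ and $0<r\le1$,
\[
\sigma^S\Big(\Big\{(t,y)\in(0,T)\times B_{R_0}:\ \big|\{\rho_t\ge\lambda\}\cap B_r(y)\big|<\frac\kappa2r^N\Big\}\Big)\le C\lambda r^\alpha .
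\]
\end{proposition}

\begin{proof}
For $h>0$ define
\[
w=w^h=NC_0+\frac{u-u_h}{c_\eta h^2},\qquad c_\eta=\frac1{2N}\int|z|^2\eta(z)\,dz .
\]
This function is bounded, and it is nonnegative by the convexity of $C_0|x|^2/2-u$. For each $t$, as $h\to0$, it converges to $\mu_t$ weakly as a measure, and to $\rho_t$ a.e.\ by Theorem \ref{bv}(iii).

Let $b=H_p(t,x,Du)$. By \eqref{b2}, $b(t,\cdot)$ is bounded in $BV_{\rm loc}$ uniformly in $t$. Inequality \eqref{taylor} gives
\[
\big(H(t,\cdot,Du)\big)_h\ge H(t,x,Du)+b\cdot(Du_h-Du)-Ch^2,
\]
and (R2) gives $F-F_h=\I(u-u_h)$. Subtracting from \eqref{loc} its mollification, we find
\[
w_t+b\cdot Dw\ge\I w-C\qquad\hbox{a.e.}
\]
Put $\zeta=\min(w,\lambda)$, so that $w=\zeta+(w-\lambda)^+$. On $\{w\ge\lambda\}$ the derivatives of $\zeta$ vanish a.e., and $\I\zeta\le0$. Consequently, a.e.\ in $(0,T)\times\R^N$,
\[
\zeta_t+b\cdot D\zeta-\I\zeta+C\ge\mathbf 1_{\{w<\lambda\}}\int(w-\lambda)^+(t,x+z)K(z)\,dz .
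\]
We integrate against a smooth compactly supported $\psi(x)\ge0$ equal to $1$ on $B_{R_0+1}$. The first three terms contribute at most $C\lambda$. Indeed $0\le\zeta\le\lambda$, the measures ${\rm div}(\psi b(t,\cdot))$ have bounded mass, and $\|\psi(\cdot-z)-\psi\|_{L^1}\le C\min(1,|z|)$. On the right we keep only $z\in\Sigma_r$, and obtain
\begin{equation}\label{cacc}
\int_0^T\!\!\int(w^h-\lambda)^+(t,y)\,g^h(t,y)\,dy\,dt\le C\lambda r^{N+\alpha},
\end{equation}
where
\[
g^h(t,\cdot)=\mathbf 1_{\Sigma_r}*\big(\psi\,\mathbf 1_{\{w^h(t,\cdot)<\lambda\}}\mathbf 1_{\{\rho_t<\lambda\}}\big).
\]

Fix $t$ and let $h\to0$. The function in parentheses converges in $L^1$ to $\psi\mathbf 1_{\{\rho_t<\lambda\}}$. So the continuous functions $g^h(t,\cdot)$, which are supported in a fixed ball, converge uniformly. Moreover $(w^h-\lambda)^+$ converges weakly to $\mu_t-\min(\rho_t,\lambda)\,dx\ge\mu_t^S$. By Fatou's lemma, \eqref{cacc} yields
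\[
\int_{(0,T)\times B_{R_0}}\big|\{z\in\Sigma_r:\rho_t(y-z)<\lambda\}\big|\,d\sigma^S(t,y)\le C\lambda r^{N+\alpha}.
\]
By (K2), the integrand exceeds $\kappa r^N/2$ on the set in the statement.
\end{proof}

At scale $r$, the rate of compression is $\Theta(t,x,r)$ and the rate of diffusion is $r^{-\alpha}$. The next corollary compares them.

\begin{corollary}\label{growth}
For all $A,R_0>0$,
\[
\lim_{r\to0}\sigma^S\big(\{(t,x)\in(0,T)\times B_{R_0}:\ r^\alpha\Theta(t,x,r)<A\}\big)=0 .
\]
\end{corollary}

\begin{proof}
Fix $\eps>0$ and apply Proposition \ref{energy} with $\lambda=\eps r^{-\alpha}$ and $r$ small. Outside a set of $\sigma^S$--measure at most $C\eps$, the inequality $r^\alpha\Theta<A$ implies
\[
\int_{B_r(x)}\rho_t\ge\frac{\kappa\eps}2r^{N-\alpha}\ge\frac{\kappa\eps}{2A}\,\mu_t(B_r(x)).
\]
By Theorem \ref{bv}(ii), the measure of the set where this happens tends to $0$ with $r$. Since $\eps$ is arbitrary, the proof is complete.
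\end{proof}

\begin{corollary}\label{nonint}
Let $O\subset(0,T)\times\R^N$ be open, with $\sigma^S(O)>0$. There is $c>0$ such that, for all large $\lambda$,
\[
|\{(t,x)\in O:\rho_t(x)\ge\lambda\}|\ge c\lambda^{-1/\alpha}.
\]
In particular, the absolutely continuous part of $D^2u$ is not in $L^{1/\alpha}(O)$.
\end{corollary}

\begin{proof}
Take a compact set $\Gamma\subset O$ with $\sigma^S(\Gamma)>0$, and $r=(\eps/\lambda)^{1/\alpha}$. If $\eps$ is fixed small enough, the set in Proposition \ref{energy} has measure at most $\sigma^S(\Gamma)/2$. Therefore, for large $\lambda$,
\[
\frac\kappa4r^N\sigma^S(\Gamma)\le\int_\Gamma\big|\{\rho_t\ge\lambda\}\cap B_r(y)\big|\,d\sigma^S\le\iint_{O\cap\{\rho\ge\lambda\}}\mu_t(B_r(x))\,dx\,dt .
\]
It remains to note that $\mu_t(B_r(x))\le Cr^{N-1}$ by \eqref{b2}.
\end{proof}

\section{Consequences of the local reduction}\label{appl}

We first identify scales at which a shock must form, and then count them. Throughout the section $\beta=\alpha/2$.

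\subsection{Creation of shocks}

\begin{definition}
Let $0<\eps\le1/5$ and $0<\ell\le1$, and put $\lambda=\Theta(t_0,x_0,\ell)$. The triple $(t_0,x_0,\ell)$ is \emph{$\eps$--steep} if
\begin{itemize}
\item[(S1)] $\Theta(t_0,x_0,r)\le2^N\lambda(\ell/r)^\beta$ for $\ell\le r\le1$;
\item[(S2)] $\lambda\ell^\alpha\ge1/\eps$ and $\lambda\ell\le\eps$;
\item[(S3)] $\mu_{t_0}(B_{\ell/\eps}(x_0))-\|M_{t_0}(B_{\ell/\eps}(x_0))\|\le\eps\lambda\ell^N$.
\end{itemize}
\end{definition}

Thus larger scales are compressed more slowly, the diffusion is comparatively weak, and $u(t_0,\cdot)$ bends in essentially one direction. Note that (S2) implies
\begin{equation}\label{small}
\ell\le\eps^2,\qquad \lambda^{-1}\le\eps\ell^\beta\le\eps .
\end{equation}

\begin{proposition}\label{shock}
For every $R_0>0$ there is $\eps\in(0,1/5]$ with the following property. Let $(t_0,x_0,\ell)$ be $\eps$--steep, with $x_0\in B_{R_0}$ and $t_0+(\eps\lambda)^{-1}\le T$. Then there is an open set $\Omega\subset(t_0,t_0+(\eps\lambda)^{-1})\times\R^N$ such that
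\begin{itemize}
\item[(i)] $\sigma^J(\Omega)\ge\eps\ell^N$;
\item[(ii)] $\diam D^+u(t,x)\le\lambda\ell/\eps$ for $(t,x)\in\Omega$;
\item[(iii)] if $\gamma$ is optimal on $[t_0,t]$ and $(t,\gamma(t))\in\Omega$, then $\gamma(t_0)\in B_{\ell/\eps}(x_0)$.
\end{itemize}
\end{proposition}

The proof requires a change of frame and two lemmas. Consider an $\eps$--steep triple with $t_0+(\eps\lambda)^{-1}\le T$, and set $\delta=\lambda\ell$. The force exerted by the larger scales need not be small. To remove it, we solve
\[
\dot X=H_p,\qquad \dot P=-H_x+DF_\ell(t,X),\qquad \dot Z=P\cdot\dot X-H+F_\ell(t,X),
\]
with $X(t_0)=x_0$, $P(t_0)\in D^+u(t_0,x_0)$ and $Z(t_0)=u(t_0,x_0)$. Here and below, $H,H_x,H_p$ without arguments are evaluated at $(t,X(t),P(t))$. The solution exists on $[t_0,T]$ by (H$'$2) and \eqref{holder}. For $0\le s\le1/\eps$ we define
\[
U(s,y)=\frac{u(t,X(t)+\ell y)-Z(t)-\ell P(t)\cdot y}{\lambda\ell^2},\qquad t=t_0+\frac s\lambda .
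\]
Then $U(0,0)=0$ and $DU=(Du-P)/\delta$. By (R1) and \eqref{small},
\begin{equation}\label{Uglob}
D^2U\le C_0\ell^\beta\,{\rm Id},\qquad \osc_{\R^N}DU(s,\cdot)\le2\Lambda\ell^{\beta-1}.
\end{equation}
Direct differentiation shows that
\begin{equation}\label{Ueq}
U_s+\wt H(s,y,DU)=\wt F(s,y)\qquad\hbox{a.e.},
\end{equation}
where
\begin{align*}
\wt H(s,y,q)&=\delta^{-2}\big(H(t,X+\ell y,P+\delta q)-H-\ell H_x\cdot y-\delta H_p\cdot q\big),\\
\wt F(s,y)&=\delta^{-2}\big(F(t,X+\ell y)-F_\ell(t,X)-\ell DF_\ell(t,X)\cdot y\big).
\end{align*}
The Legendre transform of $\wt H$ in $q$ is
\[
\wt L(s,y,v)=\delta^{-2}\big(L(t,X+\ell y,\dot X+\delta v)-P\cdot(\dot X+\delta v)+H+\ell H_x\cdot y\big).
\]
Hence, for curves related by $\gamma(t)=X(t)+\ell\xi(s)$,
\begin{multline}\label{curves}
\wt L(s,\xi,\xi')+\wt F(s,\xi)-\frac d{ds}U(s,\xi)\\
=\delta^{-2}\Big(L(t,\gamma,\dot\gamma)+F(t,\gamma)-\frac d{dt}u(t,\gamma)\Big).
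\end{multline}
So \eqref{dom} holds for $U,\wt L,\wt F$, with equality along rescaled optimal curves.

By (H$'$2), the quantity $|H(t,X+\ell y,P+\delta q)-H(t,X,P+\delta q)-\ell H_x\cdot y|$ is bounded both by $C|\ell y|$ and by $C(|\ell y|^2+|\delta q|^2)$. It is therefore bounded by $C(|\ell y|^{2-\beta}+|\delta q|^2)$. With \eqref{small}, this gives
\begin{equation}\label{Hb}
|\wt H(s,y,q)|\le C|q|^2+C\eps|y|^{2-\beta}.
\end{equation}

\begin{lemma}\label{cost}
Fix $s$ and $a\ge1$, and assume that $|DU(s,\cdot)|\le ar^{1-\beta}$ in $B_r$ for all $r\ge1$. Then
\[
\|\wt F(s,\cdot)\|_{C^{1-\alpha}(B_r)}\le C\eps a\,r^{2-\beta}\qquad\hbox{for all }r\ge1,
\]
the norm being the sum of the supremum norm and the H\"older seminorm.
\end{lemma}

\begin{proof}
We omit $s$. By (K1) and (S2), the kernel $\wt K(z)=\lambda^{-1}\ell^NK(\ell z)$ is at most $C\eps|z|^{-N-\alpha}$. Let $A_0=B_1$ and $A_j=B_{2^j}\setminus B_{2^{j-1}}$ for $j\ge1$, and set
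\begin{align*}
G_j(y)&=\int_{A_j}\big(U(y+z)-U(y)\big)\wt K(z)\,dz,\\
\Pi f(y)&=f(y)-(f*\eta)(0)-(f*D\eta)(0)\cdot y .
\end{align*}
By (R2), the series $\sum_j(G_j-G_j(0))$ converges locally uniformly to $\delta^{-2}F(t,X+\ell\,\cdot)$ plus a constant. Hence $\wt F=\sum_{j\ge0}\Pi G_j$.

The argument giving \eqref{holder} shows that $\|G_0\|_{C^{1-\alpha}(B_r)}\le C\eps ar^{1-\beta}$. Thus $\Pi G_0$ satisfies the required bound.

For $j\ge1$ write $G_j=W_j-m_jU$, where $m_j=\int_{A_j}\wt K\le C\eps2^{-j\alpha}$. The gradient of $m_jU$ is bounded in $B_r$ by $C\eps a2^{-j\alpha}r^{1-\beta}$, and so is that of $W_j$ if $2^j\le r$. If $2^j>r$, then \eqref{b2} and \eqref{Uglob} give, in $B_r$,
\[
|D^2W_j|\le\sup_{A_j}\wt K\;|D^2U|(B_{2^{j+1}})\le C\eps a2^{-j\alpha}\le C\eps a2^{-j\beta}r^{-\beta}.
\]
In both cases $\osc_{B_r}DG_j\le C\eps a2^{-j\beta}r^{1-\beta}$. This number bounds the Lipschitz constant of $\Pi G_j$ in $B_r$. Furthermore $\Pi G_j$ vanishes somewhere in $B_1$, because $\int\eta\,\Pi G_j=0$. We conclude by summing over $j$.
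\end{proof}

\begin{lemma}\label{apriori}
Given $S>0$, there are $C_S,\eps_S>0$ such that, if $\eps\le\eps_S$, then for $0\le s\le S$ and $r\ge1$
\begin{gather*}
|DU|\le C_Sr^{1-\beta}\quad\hbox{and}\quad|U_s|\le C_Sr^2\qquad\hbox{a.e. in }B_r,\\
\|\wt F(s,\cdot)\|_{C^{1-\alpha}(B_r)}\le C_S\,\eps r^2 .
\end{gather*}
\end{lemma}

\begin{proof}
We have $|DU(0,\cdot)|\le Cr^{1-\beta}$ in $B_r$ for all $r\ge1$. This follows from \eqref{b3}, (S1) and \eqref{small} if $2r\ell\le1$, and from \eqref{Uglob} otherwise. For a parameter $R\in[1,1/\ell]$ put
\[
n(s)=1+\sup_y\frac{|U(s,y)|}{(R+|y|)^{2-\beta}} .
\]
Then $n(0)\le n_0$, with $n_0$ independent of $R$ and of the triple. The function $n$ is finite and continuous. Indeed \eqref{Ueq}, \eqref{Hb} and \eqref{holder} bound $|U_s|$ by a multiple of $(1+|y|)^{2-\beta}$, with a constant depending on the triple.

Apply \eqref{b1} and \eqref{Uglob} for $R\le r\le1/\ell$, and the oscillation bound in \eqref{Uglob} for larger $r$. We find, with $C$ independent of $R$,
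\begin{equation}\label{grad}
|DU(s,\cdot)|\le Cn(s)r^{1-\beta}\quad\hbox{in }B_r,\qquad r\ge R .
\end{equation}
So Lemma \ref{cost} applies with $a=CRn(s)$. Together with \eqref{Ueq} and \eqref{Hb}, it gives
\begin{equation}\label{time}
|U_s|\le Cn^2(R+|y|)^{2-2\beta}+C\eps Rn\,(R+|y|)^{2-\beta}.
\end{equation}
Consequently
\[
n(s)\le n_0+C(R^{-\beta}+\eps R)\int_0^sn^2 .
\]
Choose first $R$ large and then $\eps_S$ small, so that $CS(R^{-\beta}+\eps_SR)(n_0+1)^2<1$, $R\le\eps_S^{-2}$ and $S\le\eps_S^{-1}$. By continuity, $n\le n_0+1$ on $[0,S]$. The statement now follows from \eqref{grad}, \eqref{time} and Lemma \ref{cost}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{shock}]
If the statement is false, there are $\eps_k\to0$ and $\eps_k$--steep triples satisfying its hypotheses for which no set $\Omega$ exists. We denote the rescaled functions by $U_k$, omit the index $k$ on most other objects, and pass to subsequences without relabeling.

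\medskip\noindent\textbf{Step 1: the limit problem.}
We may assume that $(t_0,x_0,P(t_0))$ converges. Let $A$ be the value of $H_{pp}$ at the limit. By \eqref{holder}, $|\dot P|\le C\ell^{-\alpha}$. Thus, for $s\le S$ and large $k$, (S2) gives
\[
|P(t)-P(t_0)|\le CS\eps_k,\qquad |t-t_0|+|X(t)-x_0|\le CS\eps_k .
\]
Since $\delta\to0$ and $\ell/\delta\to0$, Taylor's formula shows that $\wt H\to\frac12Aq\cdot q$, $\wt H_q\to Aq$ and $\wt H_y\to0$, locally uniformly. As $\theta\,{\rm Id}\le\wt H_{qq}\le\theta^{-1}{\rm Id}$, we deduce that $\wt L_{vv}\le\theta^{-1}{\rm Id}$ and that, locally uniformly,
\begin{equation}\label{Lconv}
\wt L\to\tfrac12A^{-1}v\cdot v,\qquad \wt L_v\to A^{-1}v,\qquad \wt L_y\to0 .
\end{equation}

By Lemma \ref{apriori} and \eqref{Uglob}, we may assume that $U_k(0,\cdot)$ converges locally uniformly to a concave function $g$, with $|g(y)|\le C(1+|y|)^{2-\beta}$. The measures
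\[
M^k=\lambda^{-1}C_0\,{\rm Id}\,dy-D^2U_k(0,\cdot)
\]
converge weakly to $-D^2g$, and $M^k(E)=M_{t_0}(x_0+\ell E)/(\lambda\ell^N)$. In particular $\tr M^k(B_1)=1$, so $g$ is not affine. By (S3), there are unit vectors $\nu_k\to\nu$ such that the positive measure $\tr M^k-M^k\nu_k\cdot\nu_k$ has mass at most $\eps_k$ in $B_{1/\eps_k}$. Hence $\Delta g=D^2g\,\nu\cdot\nu$, and by semidefiniteness $D^2g\,e=0$ for all $e\perp\nu$. This means that
\[
g(y)=p_0\cdot y+\varphi(y\cdot\nu),\qquad p_0\perp\nu,
\]
with $\varphi$ concave, not affine, and of subquadratic growth.

\medskip\noindent\textbf{Step 2: a gap in the limit momenta.}
For $s>0$ and $y\in\R^N$, consider the Hopf--Lax problem, written in terms of the momentum:
\begin{equation}\label{HL}
\min_{p\in\R^N}\Big(g(y-sAp)+\frac s2Ap\cdot p\Big).
\end{equation}
Set $a=A\nu\cdot\nu$, $\zeta=(y-sAp_0)\cdot\nu$ and $p'=p-p_0$. Up to a constant, the function to be minimized is $\varphi(\zeta-sAp'\cdot\nu)+\frac s2Ap'\cdot p'$. Its minimizers are $p'=m\nu$, where $\tau=\zeta-sam$ minimizes
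\begin{equation}\label{oneD}
\tau\mapsto\varphi(\tau)+\frac{\tau^2}{2sa}-\frac{\zeta\tau}{sa}.
\end{equation}
Let $\mathcal M(s,y)$ be the set of these values $m=p\cdot\nu$. Since $\varphi$ is subquadratic, $\mathcal M$ is upper semicontinuous with nonempty compact values.

For $s_0$ large, $\varphi(\tau)+\tau^2/(2s_0a)$ is not convex. Being superlinear, it lies strictly above its convex envelope on some bounded interval $(\tau_-,\tau_+)$, and touches it at both ends. Choose $y_0$ such that the corresponding $\zeta_0/(s_0a)$ is the slope of the envelope on this interval. At $(s_0,y_0)$ both $\tau_\pm$ minimize \eqref{oneD}, and no point between them does. Put
\[
m_\pm=\frac{\zeta_0-\tau_\mp}{s_0a},\qquad m_*=\frac{m_++m_-}2,\qquad d=\frac{m_+-m_-}4 .
\]
Then $|m-m_*|\ge2d$ on $\mathcal M(s_0,y_0)$. The minimizers of \eqref{oneD} are monotone in $\zeta$. Therefore, for $r>0$, we have $m\ge m_+-r/(s_0a)$ on $\mathcal M(s_0,y_0-r\nu)$, and $m\le m_-+r/(s_0a)$ on $\mathcal M(s_0,y_0+r\nu)$.

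Consider the cylinder
\[
Q=\{(s,y_0+\tau\nu+y'):\ |s-s_0|<r',\ |\tau|<r,\ y'\perp\nu,\ |y'|<r'\}.
\]
By upper semicontinuity, we can fix first $r<\min(s_0,1)$ and then $r'<r$ so small that every $m\in\mathcal M(s,y)$ with $(s,y)\in\overline Q$ satisfies
\begin{equation}\label{gap}
|m-m_*|>d,\qquad m>m_*\ \hbox{ if }\tau\le-r+r',\qquad m<m_*\ \hbox{ if }\tau\ge r-r'.
\end{equation}
In the rest of the proof we use Lemma \ref{apriori} with $S=s_0+1$. Constants may depend on $S$ and $Q$, but not on $k$.

\medskip\noindent\textbf{Step 3: the gap is present before the limit.}
We claim that, for large $k$, \eqref{gap} holds with $m=DU_k(s,y)\cdot\nu$ at every $(s,y)\in Q$ such that $U_k(s,\cdot)$ is differentiable at $y$.

Let $\xi$ be a rescaled optimal curve starting at time $0$ and ending in $Q$. By \eqref{Hb}, $\wt L\ge c|v|^2-C(1+|y|)^2$ for some $c>0$. The left side of \eqref{curves} vanishes a.e., so Lemma \ref{apriori} gives
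\[
c|\xi'|^2\le C(1+|\xi|)^2+C(1+|\xi|)|\xi'| .
\]
Thus $|\xi'|\le C(1+|\xi|)$, and by Gronwall's lemma
\begin{equation}\label{bdd}
|\xi|+|\xi'|\le C .
\end{equation}

Suppose that the claim fails at points $(s_k,y_k)\to(s,y)\in\overline Q$, and let $\xi_k$ be rescaled optimal curves on $[0,s_k]$ ending at $y_k$. By \eqref{bdd} we may assume that they converge uniformly to a curve $\xi$. Each $\xi_k$ minimizes $U_k(0,\xi_k(0))+\int_0^{s_k}(\wt L+\wt F)$ among Lipschitz curves ending at $y_k$. We compare it with segments and pass to the limit, using \eqref{Lconv}, $\wt F\to0$ and lower semicontinuity. It follows that
\[
g(\xi(0))+\frac12\int_0^sA^{-1}\xi'\cdot\xi'
\]
does not exceed the minimum in \eqref{HL}. By strict convexity, $\xi'\equiv Ap$ for a minimizer $p$ of \eqref{HL}.

We now apply Lemma \ref{terminal} to $U_k$ and $\xi_k$, with the integrand $\wt L+\wt F$ and $\pi=\wt L_v(\cdot,\xi_k,\xi_k')$. Its hypothesis holds with $C_2=1/(2\theta)$ and $\omega=\omega_k\to0$. Indeed $\wt L_y\to0$, and $\wt F\to0$ in $C^{1-\alpha}_{\rm loc}$ uniformly in time. By \eqref{Lconv},
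\[
DU_k(s_k,y_k)=\frac2{s_k}\int_0^{s_k/2}A^{-1}\xi_k'+o(1)\longrightarrow p .
\]
Since $p\cdot\nu\in\mathcal M(s,y)$ and the inequalities on $m$ in \eqref{gap} are strict, we have a contradiction. The claim is proved.

\medskip\noindent\textbf{Step 4: conclusion.}
Fix a large $k$ and $|s-s_0|<r'$. For a.e.\ $y'$, the derivative of the semiconcave function $\tau\mapsto U_k(s,y_0+\tau\nu+y')$ satisfies \eqref{gap} for a.e.\ $\tau\in(-r,r)$. It goes from values above $m_*+d$ to values below $m_*-d$ and avoids those in between. So it has a jump of size at least $2d$. By Theorem \ref{bv}(iv), the jump part of $-\Delta U_k(s,\cdot)$ has mass at least $c>0$ in the time slice of $Q$.

Let $\Omega$ be the image of $Q$ under $(s,y)\mapsto(t,X(t)+\ell y)$. Under this map, masses are multiplied by $\lambda\ell^N$ and times by $\lambda^{-1}$. Hence $\sigma^J(\Omega)\ge2r'c\,\ell^N$. By Lemma \ref{apriori}, $\diam D^+u\le C\lambda\ell$ in $\Omega$. By \eqref{bdd}, optimal curves ending in $\Omega$ lie in $B_{C\ell}(x_0)$ at time $t_0$. Finally, $t_0<t<t_0+S/\lambda$ in $\Omega$. Since $\eps_k\to0$, the set $\Omega$ has all the required properties for large $k$, against our assumption.
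\end{proof}

\subsection{Absence of the Cantor part}

\begin{theorem}\label{main}
Assume {\rm(H1)}, {\rm(H2)}, {\rm(K1)}, {\rm(K2)}. Let $u$ be a bounded Lipschitz viscosity solution of \eqref{HJ}, or a function satisfying {\rm(R1)}, {\rm(R2)}. Then
\[
Du(t,\cdot)\in SBV_{\rm loc}(\R^N;\R^N)\qquad\hbox{for a.e. }t\in(0,T).
\]
\end{theorem}

\begin{proof}
By Proposition \ref{semi}, it suffices to prove that $\sigma^C=0$ under (R1), (R2). Fix $T'<T$ and $R_0>0$, and let $\sigma$ be the restriction of $\sigma^C$ to $E=(0,T')\times B_{R_0}$. Take $\eps$ from Proposition \ref{shock}. For $\tau\in(0,1)$ define the Borel set
\[
Y_\tau=\{(t,x)\in(0,T)\times B_{R_0+1+VT}:\ \diam D^+u(t,x)\le\tau\}.
\]
We shall prove that
\begin{equation}\label{goal}
\sigma(E)\le C\,\sigma^J(Y_\tau),
\end{equation}
where $C$ may depend on $\eps$ but not on $\tau$. As $\tau\to0$, the sets $Y_\tau$ decrease to a set of points where $u$ is differentiable in $x$. By Theorem \ref{bv}(i), the right side of \eqref{goal} then tends to $0$, and the theorem follows.

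\medskip\noindent\textbf{Step 1: many scales are steep.}
For $(t,x)\in E$ write $\Theta_k=\Theta(t,x,2^{-k})$ and $b_k=2^{-\beta k}\Theta_k$. We call $k\ge1$ a \emph{record} at $(t,x)$ if $b_k\ge b_i$ for $0\le i\le k$. A record satisfies (S1) with $\ell=2^{-k}$. Indeed, if $2^{-i-1}<r\le2^{-i}$ and $i\le k$, then
\[
\Theta(t,x,r)\le2^N\Theta_i\le2^N\Theta_k2^{-\beta(k-i)}\le2^N\Theta_k(\ell/r)^\beta .
\]

We have $b_0\le C$ and $b_{k+1}\le2^Nb_k$. Thus the running maximum of $(b_k)$ grows only at records, and by a factor at most $2^N$ each time. If $\Theta_n\ge2^{\alpha n}$, that is $b_n\ge2^{\beta n}$, there are therefore at least $(\beta n-C)/N$ records in $\{1,\dots,n\}$. By Corollary \ref{growth},
\begin{equation}\label{records}
\liminf_{n\to\infty}\frac1n\sum_{k=1}^n\sigma(\{k\hbox{ is a record}\})\ge\frac\beta N\,\sigma(E).
\end{equation}

Call a record $k$ \emph{good} if $(t,x,2^{-k})$ is $\eps$--steep and
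\[
2^{-k}\Theta_k\le\eps\tau,\qquad (\eps\Theta_k)^{-1}\le T-T' .
\]
We check that the $\sigma$--measure of the set where $k$ is a record, but not a good one, tends to $0$ as $k\to\infty$. For the lower bounds on $\Theta_k$ this is Corollary \ref{growth}. For the upper bounds it follows from Theorem \ref{bv}(i), by which $2^{-k}\Theta_k\to0$ $\sigma$--a.e. As for (S3), at a record with $\ell=2^{-k}\le\eps$ we have $\mu_t(B_{\ell/\eps}(x))\le(2/\eps)^N\Theta_k\ell^N$ by (S1). Theorem \ref{bv}(ii) then shows that, at $\sigma$--a.e.\ point, (S3) holds for all sufficiently large records.

Hence \eqref{records} remains true for good records, and we can fix $n$ with
\begin{equation}\label{good}
\sum_{k=1}^n\sigma(\{k\hbox{ is a good record}\})\ge\frac{\beta n}{2N}\,\sigma(E).
\end{equation}

\medskip\noindent\textbf{Step 2: a common time scale.}
A good record $k\le n$ satisfies $1<\Theta_k<2^n$. For $j=0,\dots,n-1$, let $E_j$ be the set of points of $E$ having a good record $k$ with $2^j\le\Theta_k<2^{j+1}$. If $k<k'$ are records, then $\Theta_{k'}\ge2^\beta\Theta_k$. So, at each point, at most $1+1/\beta$ records correspond to the same $j$. By \eqref{good}, there is $j$ such that
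\begin{equation}\label{level}
\sigma(E_j)\ge\frac{\beta^2}{2N(1+\beta)}\,\sigma(E).
\end{equation}

\medskip\noindent\textbf{Step 3: summing the shocks.}
Fix $t$. For each $x$ in the slice $E_{j,t}=\{x:(t,x)\in E_j\}$, choose a corresponding good record $k$ and consider the ball $B_{\ell/\eps}(x)$, where $\ell=2^{-k}$. By Vitali's lemma, there is a countable disjoint subfamily $B_{\ell_i/\eps}(x_i)$ whose fivefold enlargements cover $E_{j,t}$. Since $5\ell_i/\eps\le1$ by \eqref{small}, condition (S1) gives
\[
\mu_t^C(E_{j,t})\le C2^j\sum_i\ell_i^N .
\]
Let $\Omega_i$ be the set given by Proposition \ref{shock} for $(t,x_i,\ell_i)$. Every point at a later time is reached by an optimal curve starting at time $t$. By (iii), the sets $\Omega_i$ are therefore pairwise disjoint. By (ii), (iii) and the bound $|\dot\gamma|\le V$, they are contained in $Y_\tau$. Using (i), we get
\[
\mu_t^C(E_{j,t})\le C2^j\,\sigma^J\Big(Y_\tau\cap\big((t,t+2^{-j}/\eps)\times\R^N\big)\Big).
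\]
Integration in $t$ and Fubini's theorem yield $\sigma(E_j)\le C\sigma^J(Y_\tau)$, with $C$ independent of $j$ and $\tau$. Together with \eqref{level}, this proves \eqref{goal}.
\end{proof}

\begin{corollary}
Let $H=H(x,p)$ and $K$ satisfy the above assumptions, and let $a,c\in\R$. If $u$ is a bounded Lipschitz viscosity solution of
\[
au+H(x,Du)-\I u=c\qquad\hbox{in }\R^N,
\]
then $Du\in SBV_{\rm loc}$.
\end{corollary}

\begin{proof}
The function $e^{at}u(x)$ solves \eqref{HJ} with the Hamiltonian $e^{at}(H(x,e^{-at}p)-c)$.
\end{proof}

\begin{corollary}
Let $0<\alpha<1$, and let $v$ be the entropy solution of \eqref{FB} with initial datum in $L^\infty(\R)$. Then $v(t,\cdot)\in SBV_{\rm loc}(\R)$ for a.e.\ $t>0$.
\end{corollary}

\begin{proof}
By \cite{Al}, $v$ is a bounded distributional solution, continuous in time with values in $L^1_{\rm loc}$. By \cite[Proposition 3.1]{AA}, $v_x\le1/t$. Let $\hat u(t,\cdot)$ be the primitive of $v(t,\cdot)$ with $\int\hat u\,\eta\,dx=0$, and set
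\[
F(t,x)=\int\big(\hat u(t,x+z)-\hat u(t,x)-\hat u(t,z)+\hat u(t,0)\big)K(z)\,dz,
\]
where $K$ is the kernel of $-(-\Delta)^{\alpha/2}$. This function is continuous, and \eqref{FB} says that $\hat u_t+v^2/2-F$ is a distribution $c(t)$ independent of $x$. Testing with $\eta$ gives $c(t)=\int(v^2/2-F)\eta\,dx$, which is bounded. Thus $u=\hat u-\int_0^tc$ satisfies (R1), (R2), with $H=p^2/2$, on every compact interval of positive times. Since $u_x=v$, Theorem \ref{main} applies.
\end{proof}

\appendix

\section{First order equations}

We first recall some classical facts of optimal control, with an indication of the proofs, see \cite[Chapters II and III]{BCD}.

\begin{proposition}\label{control}
Assume {\rm(H1)} and {\rm(H$'$2)}. Let $F$ be continuous and $u$ be locally Lipschitz on $[0,T]\times\R^N$, with $|Du|\le\Lambda$.
\begin{itemize}
\item[(i)] If $u_t+H(t,x,Du)\le F$ a.e., then \eqref{dom} holds for every Lipschitz curve.
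\item[(ii)] If $u$ is a viscosity solution of \eqref{loc}, then for $0\le a<b\le T$ and $x\in\R^N$ there is an optimal curve on $[a,b]$ with $\gamma(b)=x$.
\item[(iii)] If $u$ solves \eqref{loc} a.e.\ and $D^2u\le C_0\,{\rm Id}$, then it is a viscosity solution.
\end{itemize}
\end{proposition}

Item (i) follows by mollifying $u$ and using the inequalities of Jensen and Fenchel.

For (ii), note that $H=\max_{|v|\le V}(p\cdot v-L)$ when $|p|\le\Lambda$. Thus $u$ solves the Bellman equation of the problem with velocities $|v|\le V$, running cost $L+F$ and initial cost $u(a,\cdot)$. By comparison in cones of dependence, $u$ is the value function of this problem. A minimizer exists because $L$ is convex in $v$.

In (iii), the subsolution property comes from convexity. If $u$ has a smooth subtangent at $(t,x)$, then $u(t,\cdot)$ is differentiable at $x$, and by uniform semiconcavity $Du$ has a limit at $(t,x)$. By the equation, $u_t$ has an essential limit there too. So $u$ is differentiable at $(t,x)$ and satisfies \eqref{loc} at that point.

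\medskip

The last lemma replaces the Euler--Lagrange equation, which is not available for a H\"older running cost. It is an elementary instance of the regularity theory for minimizers of nondifferentiable functionals \cite{GG}.

\begin{lemma}\label{terminal}
Let $0<b\le S$, and let $\mathcal L(s,y,v)$ be continuous. Assume that
\[
U(b,\xi(b))-U(0,\xi(0))\le\int_0^b\mathcal L(s,\xi,\xi')\,ds
\]
for all Lipschitz curves, and fix a curve $\xi$ for which equality holds. Suppose that, for a bounded measurable $\pi$ and constants $C_2,\omega>0$,
\[
\mathcal L(s,\xi+h,\xi'+e)\le\mathcal L(s,\xi,\xi')+\pi(s)\cdot e+C_2|e|^2+\omega|h|^{1-\alpha}
\]
for a.e.\ $s$ and all $|h|,|e|\le1$. If $\omega$ is small enough in terms of $S$ and $\alpha$, and $U(b,\cdot)$ is differentiable at $\xi(b)$, then
\[
\Big|DU(b,\xi(b))-\frac2b\int_0^{b/2}\pi\,ds\Big|\le C(C_2,S,\alpha)\sqrt\omega .
\]
\end{lemma}

\begin{proof}
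For $j\ge0$ let $\tau_j=2^{-j-1}b$, let $I_j=[b-2\tau_j,b-\tau_j]$, and let $\pi_j$ be the mean of $\pi$ on $I_j$. Set $e_j=(\omega\tau_j^{1-\alpha})^{1/2}$. For small $\omega$ we have $e_j\le1/2$ and $\tau_je_j\le1$. Any vector $h$ with $|h|=\tau_je_j$ satisfies
\[
|h|^2/\tau_j=e_j|h|,\qquad \omega\tau_j|h|^{1-\alpha}\le e_j|h| .
\]

Add to $\xi$ the function which goes linearly from $0$ to $h$ on $I_j$, returns linearly to $0$ on $I_{j+1}$, and vanishes elsewhere. The hypotheses give
\[
0\le(\pi_j-\pi_{j+1})\cdot h+(3C_2+2)e_j|h| .
\]
The direction of $h$ is arbitrary, so $|\pi_j-\pi_{j+1}|\le(3C_2+2)e_j$. Hence $\pi_j$ converges to some $\pi_\infty$, and $|\pi_\infty-\pi_0|\le C\sqrt\omega$.

Next add to $\xi$ the function which vanishes before $I_j$, goes linearly from $0$ to $h$ on $I_j$, and equals $h$ afterwards. We obtain
\[
U(b,\xi(b)+h)-U(b,\xi(b))\le\pi_j\cdot h+(C_2+2)e_j|h| .
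\]
Dividing by $|h|$ and letting $j\to\infty$ along each direction, we conclude that $DU(b,\xi(b))=\pi_\infty$.
\end{proof}

\end{document}
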